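\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ca}{\mathcal}
\newcommand{\ot}{\otimes}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Comod}{\mathsf{Comod}}
\newcommand{\Meas}{\operatorname{Meas}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\nm}[1]{\ulcorner #1\urcorner}

\title{A direct construction of the enrichment of modules in comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives an elementary proof of a theorem of Hyland, L\'opez Franco and
Vasilakopoulou: the modules in a locally presentable symmetric monoidal closed
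category form a tensored and cotensored symmetric monoidal category enriched in
comodules. We obtain the universal measuring comodule by taking two colimits,
after approximating comodules by small objects that need not satisfy the
comodule axioms. The enrichment is then read off from the composition of
measurings. The proof uses no fibrations, no adjoint functor theorem and no
limits of accessible categories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A coalgebra $C$ measures an algebra $A$ to an algebra $B$ when it comes with a
linear map $A\ot C\to B$ whose transpose is an algebra morphism from $A$ to the
convolution algebra $\Hom(C,B)$. Over a field, Sweedler~\cite{Sweedler}
constructed a universal such coalgebra $P(A,B)$. Batchelor~\cite{Batchelor}
constructed the corresponding universal measuring comodule $Q(M,N)$ for an
$A$-module $M$ and a $B$-module $N$.

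The use of measurings to enrich algebras in coalgebras goes back to
Fox~\cite{Fox}, and was developed in~\cite{AJ,HLVcomonoids}. For modules, the
central result is due to Hyland, L\'opez Franco and
Vasilakopoulou~\cite[Thm.~6.2]{HLV}. Working in any locally presentable
symmetric monoidal closed category, they show that the global category $\Mod$ of
modules is a tensored and cotensored symmetric monoidal category enriched in the
global category $\Comod$ of comodules. Its hom-objects are the
$P(A,B)$-comodules $Q(M,N)$. Enrichments of this kind have since been obtained
for $\infty$-operads~\cite{Peroux} and in double categories~\cite{AV,ATV}.

The proof in~\cite{HLV} passes through an adjoint functor theorem for
opfibrations. As pointed out in \cite[\S5.4]{HLV}, one can construct $Q(M,N)$
more quickly by applying an ordinary adjoint functor theorem to $\Comod$, and
this gives the shortest earlier argument known to us. It still needs $\Comod$ to
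be locally presentable, which comes from the limit theorem for accessible
categories~\cite[Thm.~5.1.6]{MP}; see~\cite{Positselski} for direct proofs of
that theorem, going back to Ulmer. It also needs the passage from actions to
enrichments~\cite{JK}, the monoidal refinement of that
passage~\cite[\S3]{HLVcomonoids}, and the adjoint triangle theorem for the
tensors. The proofs in~\cite{Peroux,AV,ATV} likewise combine presentability of
categories of coalgebras, an adjoint functor theorem and the theory of actions.

This article proves the whole theorem without any of these results. The main
observation is that \emph{the small objects used to approximate a comodule need
not be comodules}. Once the axioms are dropped, an approximation is just a
countable coproduct, and building it involves no equations or compatibilities.
We then choose, for each way in which two approximations overlap inside a
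measuring comodule, one measuring comodule where they so overlap, and we glue
these together. The result satisfies the axioms because it is covered by objects
that do, and one coequalizer turns it into $Q(M,N)$. The rest of the theorem
follows from a two-line computation with composites of measurings and a
presentation of the tensor by generators and relations.

Several ingredients are borrowed. Building a terminal coalgebra from small ones
is the method of Aczel--Mendler~\cite{AM} and Barr~\cite{Barr74,Barr93}, and
countable iterations that produce small coalgebras appear
in~\cite{Barr74,AP,Positselski}. The final coequalizer is a variant of Freyd's
argument~\cite[\S V.6]{MacLane}. Porst~\cite{Porst} treats comonoids and
comodules as coalgebras for a functor, subject to equations. Viewing a module
together with its monoid as one two-sorted algebra is standard in operad theory.
In linear settings, enrichments are built by composing measurings
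in~\cite{AJ,BK}, and our tensor is the two-sorted form of the Sweedler product
of~\cite[\S3.4]{AJ}. What we add is the gluing proof of
Theorem~\ref{thm:terminal} and the self-contained route to the enrichment that
it allows.

Section~\ref{sec:background} fixes notation and lists the textbook facts that we
assume. Section~\ref{sec:terminal} contains the existence argument, for
coalgebras of an endofunctor. In Section~\ref{sec:measurings} we define and
compose measurings, and in Section~\ref{sec:universal} we construct the
universal ones. Finally, Section~\ref{sec:enrichment} proves the enrichment
theorem.

\section{Background}\label{sec:background}

This section sets up a notation that handles a monoid and a module over it at
the same time, and recalls what we need about presentability and enrichment.
Throughout, $(\ca V,\ot,I)$ is a locally presentable symmetric monoidal closed
category, with symmetry $c$ and internal hom $[-,-]$. Associativity and unit
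constraints are usually suppressed.

\subsection{Modules and comodules as pairs}\label{sec:pairs}

Let $\ca W=\ca V\times\ca V$, with its componentwise symmetric monoidal closed
structure. For $Z=(Z_0,Z_1)$ in $\ca W$ and a word $w=s_1\cdots s_n$ in the
letters $0,1$, put
\[
Z_w=Z_{s_1}\ot\cdots\ot Z_{s_n},\qquad Z_\emptyset=I,
\]
and similarly for arrows. We identify $(Y\ot Z)_w$ with $Y_w\ot Z_w$ by
reordering the factors. Each functor $Z\mapsto Z_w$ preserves filtered colimits
and reflexive coequalizers, since $\ot$ preserves colimits in each variable and
these indexing categories are connected and have final diagonal functors.

Consider three symbols, called \emph{operations},
\[
m\colon 00\to0,\qquad e\colon\emptyset\to0,\qquad a\colon10\to1 .
\]
A \emph{term} is either an identity $1\colon s\to s$, or an expression
$t=p(t_1,\dots,t_n)\colon w_1\cdots w_n\to s$ formed from an operation
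$p\colon s_1\cdots s_n\to s$ and terms $t_i\colon w_i\to s_i$. Suppose that
$M,X\in\ca W$ carry arrows $p_M\colon M_w\to M_s$ and $p^X\colon X_s\to X_w$ for
each operation $p\colon w\to s$. Terms are then interpreted by
\[
t_M=p_M\circ\textstyle\bigotimes_i(t_i)_M,\qquad
t^X=\bigl(\bigotimes_i t_i^X\bigr)\circ p^X .
\]
We call $M$ a \emph{module}, and $X$ a \emph{comodule}, if the two sides of each
of the axioms
\begin{equation}\label{eq:axioms}
m(m,1)=m(1,m),\quad m(e,1)=1=m(1,e),\quad a(a,1)=a(1,m),\quad a(1,e)=1
\end{equation}
have the same interpretation. So a module is a monoid $M_0$ with a right
$M_0$-module $M_1$, and a comodule is a comonoid $X_0$ with a right
$X_0$-comodule $X_1$. Morphisms are the arrows of $\ca W$ that commute with the
three operations. This gives the global categories $\Mod$ and $\Comod$
of~\cite{HLV}. Both are symmetric monoidal, with $p_{M\ot N}=p_M\ot p_N$ and
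$p^{X\ot Y}=p^X\ot p^Y$, and with the unit $I=(I,I)$ and the constraints
of~$\ca W$.

\subsection{Local presentability}\label{sec:lp}

We use the following basic facts about a locally $\lambda$-presentable category,
all from \cite[Ch.~1]{AR}. It is complete and cocomplete, and finite products
commute with $\lambda$-filtered colimits. Its $\lambda$-presentable objects form
a set up to isomorphism, and are closed under coproducts of fewer than $\lambda$
objects. Each object $X$ is the colimit of its \emph{canonical diagram}, which
consists of the arrows $K\to X$ with $K$ $\lambda$-presentable and is
$\lambda$-filtered. Lastly, the category is locally $\mu$-presentable for every
regular $\mu\geq\lambda$.

We can therefore fix an \emph{uncountable} regular $\lambda$ for which $\ca V$,
and hence $\ca W$, is locally $\lambda$-presentable. We call the
$\lambda$-presentable objects of $\ca W$ \emph{small}, and always take them from
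a fixed set of representatives.

\subsection{Enriched categories}\label{sec:enriched}

Let $\ca C$ be symmetric monoidal closed and let $\ca A$ be a
$\ca C$-category~\cite{Kelly}. Using the symmetry of $\ca C$, we write
composition as $\kappa\colon\ca A(M,N)\ot\ca A(N,L)\to\ca A(M,L)$. A
\emph{symmetric monoidal structure} on $\ca A$ consists of a $\ca C$-functor
$\ca A\ot\ca A\to\ca A$, a unit object, and $\ca C$-natural constraints that
make the underlying category symmetric monoidal.

An arrow $\varepsilon\colon X\to\ca A(L,N)$ exhibits $L$ as the \emph{cotensor}
of $N$ by $X$ if the induced arrows $\ca A(M,L)\to[X,\ca A(M,N)]_{\ca C}$ are
invertible. By the Yoneda lemma, this says that the functions
\begin{equation}\label{eq:cotensor}
\ca C(Y,\ca A(M,L))\to\ca C(Y\ot X,\ca A(M,N)),\qquad
f\mapsto\kappa\circ(f\ot\varepsilon),
\end{equation}
are bijective for all $Y$ and $M$. Dually, $\eta\colon X\to\ca A(M,L)$ exhibits
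$L$ as the \emph{tensor} of $M$ by $X$ if the functions
\begin{equation}\label{eq:tensor}
\ca C(Y,\ca A(L,N))\to\ca C(X\ot Y,\ca A(M,N)),\qquad
f\mapsto\kappa\circ(\eta\ot f),
\end{equation}
are bijective for all $Y$ and $N$.

\section{Terminal coalgebras}\label{sec:terminal}

This section deals with the only question of size in the paper. The monoidal
structure plays no part in it.

Let $F\colon\ca W\to\ca W$ preserve $\lambda$-filtered colimits. A
\emph{coalgebra} is an object $X$ with an arrow $\xi_X\colon X\to FX$, and a
\emph{homomorphism} is an arrow $f\colon X\to Y$ with $\xi_Yf=F(f)\xi_X$. The
word \emph{arrow} will always refer to $\ca W$. Colimits of coalgebras exist and
are formed in $\ca W$. A coalgebra is \emph{small} if its underlying object is,
so there is only a set of small coalgebras.

\begin{lem}\label{lem:small}
Every arrow $k\colon K\to X$ from a small object to a coalgebra factors as
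$k=gb$, where $b\colon K\to G$ is an arrow into a small coalgebra and
$g\colon G\to X$ is a homomorphism.
\end{lem}

\begin{proof}
Put $k_0=k$, and suppose given $k_n\colon K_n\to X$ with $K_n$ small. Since $F$
preserves the colimit of the canonical diagram of $X$, there are a small
$K_{n+1}$ and arrows $k_{n+1}\colon K_{n+1}\to X$ and
$d_n\colon K_n\to FK_{n+1}$ with $\xi_Xk_n=F(k_{n+1})d_n$. The coproduct
$G=\coprod_{n\geq0}K_n$, with injections $j_n$, is small because $\lambda$ is
uncountable. Define $\xi_Gj_n=F(j_{n+1})d_n$, $gj_n=k_n$ and $b=j_0$. Then
$F(g)\xi_Gj_n=F(k_{n+1})d_n=\xi_Xgj_n$ for all $n$, so $g$ is a homomorphism.
\end{proof}

A \emph{cover} of a coalgebra $X$ is a family of homomorphisms $X^i\to X$ that
is jointly epic in $\ca W$. A full subcategory $\ca E$ of coalgebras is
\emph{closed under covers} if it contains every coalgebra that has a cover by
objects of $\ca E$.

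\begin{thm}\label{thm:terminal}
If $\ca E$ is closed under covers, then $\ca E$ has a terminal object.
\end{thm}

\begin{proof}
Let $\ca G$ be the set of small coalgebras that admit a homomorphism to an
object of $\ca E$; they need not themselves lie in $\ca E$. Call a span of
arrows $G\xleftarrow{b}K\xrightarrow{b'}G'$, with $K$ small and $G,G'\in\ca G$,
\emph{compatible} if there is a cospan of homomorphisms
$G\xrightarrow{g}Z\xleftarrow{g'}G'$ with $Z\in\ca E$ and $gb=g'b'$. The
compatible spans form a set. Choose one such cospan for each of them, and form
the diagram with one vertex for each $G\in\ca G$, a further vertex for the apex
of each chosen cospan, and the legs of these cospans as edges. Let $T$ be its
colimit, with injections $\iota_G\colon G\to T$. Then
\begin{equation}\label{eq:compatible}
\iota_Gb=\iota_{G'}b'\qquad\text{for every compatible span }(b,b').
\end{equation}
The span $(1_G,1_G)$ is compatible, so each $\iota_G$ factors through the
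injection of an apex. Hence the apexes cover $T$, and $T\in\ca E$.

Now let $X\in\ca E$. Given $k\colon K\to X$ with $K$ small, write $k=gb$ as in
Lemma~\ref{lem:small}, and note that $G\in\ca G$. Any two such factorizations
form a compatible span, so by~\eqref{eq:compatible} the arrow
$\iota_Gb\colon K\to T$ depends only on $k$. These arrows form a cocone on the
canonical diagram of $X$, since $kh=g(bh)$ for any $h\colon K'\to K$. We obtain
an arrow $t_X\colon X\to T$ such that
\[
t_Xg=\iota_G\qquad\text{for every homomorphism $g\colon G\to X$ with
$G\in\ca G$.}
\]
By Lemma~\ref{lem:small}, these $g$ are jointly epic. It follows that $t_X$ is a
homomorphism, because $\xi_Tt_Xg=F(\iota_G)\xi_G=F(t_X)\xi_Xg$. It also follows
that
\begin{equation}\label{eq:cocone}
t_Yf=t_X\qquad\text{for every $f\colon X\to Y$ in $\ca E$,}
\end{equation}
because $t_Yfg=\iota_G=t_Xg$.

Finally, let $q\colon T\to Q$ be the coequalizer of $t_T$ and $1_T$. It is a
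cover, so $Q\in\ca E$. By~\eqref{eq:cocone} we have $qt_Qq=qt_T=q$, and so
$qt_Q=1_Q$. Each $X\in\ca E$ has the homomorphism $qt_X$ to $Q$, and any
homomorphism $f\colon X\to Q$ satisfies $f=qt_Qf=qt_X$.
\end{proof}

\section{Measurings}\label{sec:measurings}

In this section we write the definition of a measuring as one equation for each
operation. We then use it to describe convolution and to compose measurings.

\subsection{The definition}

Let $M$ and $N$ be modules and $X$ a comodule. For an arrow
$\phi\colon M\ot X\to N$ of $\ca W$ and an operation $p\colon w\to s$, define
two arrows $M_w\ot X_s\to N_s$ by
\[
\ell_p(\phi)=\phi_s\circ(p_M\ot1),\qquad
r_p(\phi)=p_N\circ\phi_w\circ(1\ot p^X).
\]

\begin{defi}
The arrow $\phi$ is a \emph{measuring} if $\ell_p(\phi)=r_p(\phi)$ for
$p=m,e,a$. The set of measurings $M\ot X\to N$ is denoted by $\Meas(M,X,N)$.
\end{defi}

The equations for $m$ and $e$ say that $\phi_0$ is a measuring of monoids, and
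the equation for $a$ is the module condition of \cite[\S4.2]{HLV}. Note that
$\Meas(M,I,N)=\Mod(M,N)$.

By transposition, $[X,N]=([X_0,N_0],[X_1,N_1])$ carries unique operations for
which the evaluation $\mathrm{ev}\colon[X,N]\ot X\to N$ satisfies the three
measuring equations. They are the usual convolution product, unit and action. We
include the check of the axioms.

\begin{lem}\label{lem:convolution}
With these operations, $[X,N]$ is a module.
\end{lem}

\begin{proof}
Put $M=[X,N]$ and $\phi=\mathrm{ev}$. We claim that
$\phi_s(t_M\ot1)=t_N\phi_w(1\ot t^X)$ for every term $t\colon w\to s$. This is
trivial for identities. For $t=p(t_1,\dots,t_n)$, the equation for $p$ and
induction give, with the reordering of factors understood,
\begin{align*}
\phi_s(t_M\ot1)
&=p_N\circ\textstyle\bigotimes_i\bigl(\phi_{s_i}((t_i)_M\ot1)\bigr)
  \circ(1\ot p^X)\\
&=p_N\circ\textstyle\bigotimes_i\bigl((t_i)_N\phi_{w_i}(1\ot t_i^X)\bigr)
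  \circ(1\ot p^X)
 =t_N\phi_w(1\ot t^X).
\end{align*}
So the transpose of $t_M$ is determined by $t_N$ and $t^X$. Since $N$ and $X$
satisfy~\eqref{eq:axioms}, so does $M$.
\end{proof}

\subsection{Composites and tensor products}

Given arrows $\phi\colon M\ot X\to N$, $\psi\colon N\ot Y\to L$ and
$\phi'\colon M'\ot X'\to N'$, where $X,X',Y$ are comodules and the other objects
are modules, put
\begin{align*}
\psi*\phi&=\psi\circ(\phi\ot1)\colon M\ot(X\ot Y)\to L,\\
\phi\bullet\phi'&=(\phi\ot\phi')\circ(1\ot c\ot1)\colon
(M\ot M')\ot(X\ot X')\to N\ot N'.
\end{align*}

\begin{lem}\label{lem:compose}
If $\phi$, $\phi'$ and $\psi$ are measurings, then so are $\psi*\phi$ and
$\phi\bullet\phi'$. Moreover, $\phi\mapsto\mathrm{ev}*\phi$ is a bijection
\begin{equation}\label{eq:transpose}
\Meas(M,X,[Y,L])\cong\Meas(M,X\ot Y,L).
\end{equation}
In particular, $\Mod(M,[Y,L])\cong\Meas(M,Y,L)$.
\end{lem}

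\begin{proof}
Let $\psi$ be a measuring and let $\phi$ be any arrow. For each operation
$p\colon w\to s$ we have
\begin{align*}
\ell_p(\psi*\phi)&=\psi_s\circ(\ell_p(\phi)\ot1),\\
r_p(\psi*\phi)&=r_p(\psi)\circ\bigl(\phi_w(1\ot p^X)\ot1\bigr)
=\psi_s\circ(r_p(\phi)\ot1),
\end{align*}
where the last step replaces $r_p(\psi)$ by $\ell_p(\psi)$. Hence $\psi*\phi$ is
a measuring if $\phi$ is. When $\psi=\mathrm{ev}$, the function
$h\mapsto\psi_s\circ(h\ot1)$ is injective, so the converse holds too. Thus
transposition in $\ca W$ restricts to~\eqref{eq:transpose}. Lastly,
$\ell_p(\phi\bullet\phi')$ and $r_p(\phi\bullet\phi')$ are
$\ell_p(\phi)\ot\ell_p(\phi')$ and $r_p(\phi)\ot r_p(\phi')$, preceded by the
same reordering of factors.
\end{proof}

\section{Universal measurings}\label{sec:universal}

We have just seen that $\Meas(M,X,N)$ is representable in $M$. In this section
we represent it in $X$, using Theorem~\ref{thm:terminal}, and then in $N$.

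\subsection{The universal measuring comodule}

\begin{prop}\label{prop:Q}
\leavevmode
\begin{enumerate}
\item For all modules $M$ and $N$ there are a comodule $Q(M,N)$ and a measuring
$u\colon M\ot Q(M,N)\to N$ such that $f\mapsto u\circ(1\ot f)$ is a bijection
\[
\Comod(X,Q(M,N))\cong\Meas(M,X,N)
\]
for every comodule $X$.
\item The comonoid $Q(M,N)_0$, together with $u_0$, is the universal measuring
comonoid $P(M_0,N_0)$.
\item The symmetric monoidal category $\Comod$ is closed.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The endofunctor
\[
F(Z)=(Z_{00}\times I,\;Z_{10})\times[M,N]
\]
of $\ca W$ preserves $\lambda$-filtered colimits, by Sections~\ref{sec:pairs}
and~\ref{sec:lp}. A coalgebra for it is an object $X$ with arrows $m^X,e^X,a^X$
and $\phi\colon M\ot X\to N$, subject to no axioms. A homomorphism
$g\colon(X',\phi')\to(X,\phi)$ is an arrow that commutes with the three
operations and satisfies $\phi'=\phi(1\ot g)$. For such a $g$, and for any term
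$t$ or operation $p$ of type $w\to s$, we have
\begin{equation}\label{eq:natural}
t^Xg_s=g_wt^{X'},\qquad
\ell_p(\phi)(1\ot g_s)=\ell_p(\phi'),\qquad
r_p(\phi)(1\ot g_s)=r_p(\phi').
\end{equation}

Let $\ca E$ consist of the coalgebras in which $X$ is a comodule and $\phi$ is a
measuring. By~\eqref{eq:natural}, $\Meas(M,-,N)$ is a presheaf on $\Comod$, and
$\ca E$ is its category of elements. As $g$ runs through a cover of a coalgebra
$(X,\phi)$, the arrows $g_s$ are jointly epic in $\ca V$. So are the arrows
$1\ot g_s$, since tensoring is a left adjoint. If the domains of the cover lie
in $\ca E$, then~\eqref{eq:natural} shows that $X$ satisfies~\eqref{eq:axioms}
and that $\phi$ is a measuring. Thus $\ca E$ is closed under covers. The
terminal object given by Theorem~\ref{thm:terminal} is the required pair
$(Q(M,N),u)$.

(2) Each comonoid $C$ gives a comodule $(C,0)$, where $0$ is initial in $\ca V$.
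A morphism $(C,0)\to Q(M,N)$ is just a comonoid morphism $C\to Q(M,N)_0$. Since
tensoring preserves $0$, a measuring $M\ot(C,0)\to N$ is just a measuring of
monoids $M_0\ot C\to N_0$. For these comodules, the bijection in (1) is
therefore the defining property of $P(M_0,N_0)$.

(3) Repeat the proof of (1), taking $M$ and $N$ to be comodules and replacing
$\ell_p(\phi)$ and $r_p(\phi)$ by the arrows $p^N\phi_s$ and
$\phi_w(p^M\ot p^X)$ from $M_s\ot X_s$ to $N_w$. These also
satisfy~\eqref{eq:natural}, and they agree for all $p$ exactly when $\phi$ is a
morphism of comodules. So $\Comod(M\ot-,N)$ is representable.
\end{proof}

With Lemma~\ref{lem:compose}, part (1) gives
$\Comod(X,Q(M,N))\cong\Mod(M,[X,N])$, naturally in $X$. This is the definition
of the universal measuring comodule in \cite[Def.~5.1]{HLV}.

\begin{rmk}
In \cite[Prop.~5.5]{HLV}, the $P(M_0,N_0)$-comodule $Q(M,N)$ is constructed when
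$\ca V$ is only braided. Our argument covers that case as well. One defines
$\phi_w\colon M_w\ot X_w\to N_w$ by
$\phi_{vw}=(\phi_v\ot\phi_w)(1\ot c_{M_w,X_v}\ot1)$, which is unambiguous by the
hexagon axioms. Of the symmetry, the proofs of Lemma~\ref{lem:convolution}, of
the case $X=I$ of~\eqref{eq:transpose}, and of Proposition~\ref{prop:Q}(1)
and~(2) use only this formula and the fact that $c$ is a natural isomorphism.
\end{rmk}

\subsection{The Sweedler product}

Modules can be presented by generators and relations, thanks to two familiar
facts. First, the forgetful functor $\Mod\to\ca W$ has a left adjoint $D$.
Namely, $DZ=(A,Z_1\ot A)$ consists of the free monoid
$A=\coprod_{n\geq0}Z_0^{\ot n}$ on $Z_0$ \cite[\S VII.3]{MacLane} and the free
$A$-module on $Z_1$. Secondly, $\Mod$ has reflexive coequalizers. They are
formed in $\ca W$, because all the functors $Z\mapsto Z_w$ preserve them.

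\begin{prop}\label{prop:product}
For each module $M$ and comodule $X$ there are a module $X\triangleright M$ and
a measuring $\eta\colon M\ot X\to X\triangleright M$ such that $f\mapsto f\eta$
is a bijection
\[
\Mod(X\triangleright M,N)\cong\Meas(M,X,N)
\]
for every module $N$.
\end{prop}

\begin{proof}
Put $Z=M\ot X$ and let $i\colon Z\to DZ$ be the unit of the adjunction. The
arrows $\ell_p(i)$ and $r_p(i)$ assemble into two arrows $\ell,r\colon R\to DZ$
of $\ca W$, where $R_s=\coprod_{p\colon w\to s}M_w\ot X_s$. The arrows
$(\ell,i)$ and $(r,i)$ from $R+Z$ to $DZ$ extend to morphisms
$D(R+Z)\rightrightarrows DZ$, with a common section induced by $Z\to R+Z$. Let
$X\triangleright M$ be their coequalizer, and let $\eta$ be $i$ followed by the
quotient map.

Morphisms $X\triangleright M\to N$ correspond to morphisms $f\colon DZ\to N$
with $f\ell=fr$. Since $f$ commutes with the operations, we have
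$f_s\ell_p(i)=\ell_p(fi)$ and $f_sr_p(i)=r_p(fi)$. So the condition on $f$ says
exactly that the corresponding arrow $fi\colon M\ot X\to N$ is a measuring.
\end{proof}

\section{The enrichment theorem}\label{sec:enrichment}

It remains to transport the operations $*$ and $\bullet$ across the universal
property of $Q$.

\begin{thm}[{\cite[Thm.~6.2]{HLV}}]\label{thm:main}
For every locally presentable symmetric monoidal closed category $\ca V$, the
symmetric monoidal category $\Mod$ underlies a symmetric monoidal
$\Comod$-category that is tensored and cotensored. The hom-object from $M$ to
$N$ is the universal measuring comodule $Q(M,N)$, whose comonoid is
$P(M_0,N_0)$. The cotensor of $N$ by $X$ is the module $[X_1,N_1]$ over the
convolution monoid $[X_0,N_0]$, and the tensor of $M$ by $X$ is
$X\triangleright M$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:Q}, $\Comod$ is closed, and $Q(M,N)$ exists and has the
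stated comonoid. Write $u_{M,N}$ for its universal measuring. Call the morphism
$\nm\phi\colon X\to Q(M,N)$ that corresponds to a measuring
$\phi\colon M\ot X\to N$ the \emph{name} of $\phi$. Lemma~\ref{lem:compose}
allows us to define identities, composition and the tensor product on
hom-objects by
\begin{gather*}
\nm{1_M}\colon I\to Q(M,M),\\
\kappa=\nm{u_{N,L}*u_{M,N}}\colon Q(M,N)\ot Q(N,L)\to Q(M,L),\\
\tau=\nm{u_{M,N}\bullet u_{M',N'}}\colon
Q(M,N)\ot Q(M',N')\to Q(M\ot M',N\ot N').
\end{gather*}
From $\phi=u\circ(1\ot\nm\phi)$ we get
\begin{equation}\label{eq:names}
\kappa\circ(\nm\phi\ot\nm\psi)=\nm{\psi*\phi},\qquad
\tau\circ(\nm\phi\ot\nm{\phi'})=\nm{\phi\bullet\phi'}.
\end{equation}

\emph{The enriched category.} The identity of $Q(M,N)$ is $\nm{u_{M,N}}$.
So~\eqref{eq:names} turns each axiom to be checked into an equation between
measurings, that is, between arrows of $\ca W$. The associativity and unit
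axioms become instances of
\[
\chi*(\psi*\phi)=(\chi*\psi)*\phi,\qquad 1*\phi=\phi=\phi*1 .
\]
Both sides of the first equation are $\chi(\psi\ot1)(\phi\ot1\ot1)$, and the
other two are immediate. We have $\Comod(I,Q(M,N))\cong\Mod(M,N)$, and for
measurings by $I$ the operations $*$ and $\bullet$ are the composition and the
tensor product of $\Mod$. In particular, the underlying category is $\Mod$.

\emph{The monoidal structure.} The axioms for $\tau$ to define a
$\Comod$-functor become
\[
(\psi\bullet\psi')*(\phi\bullet\phi')=(\psi*\phi)\bullet(\psi'*\phi'),\qquad
1\bullet1=1 .
\]
Here and below, the comodule factors on the two sides are matched by the
canonical isomorphism that occurs in the axiom. The first equation holds because
both sides are $(\psi\ot\psi')(\phi\ot1\ot\phi'\ot1)$ preceded by the same
reordering, and the second is immediate. Let $\alpha$, $\mathsf l$, $\mathsf r$
and $c$ be the constraints of $\Mod$. Their $\Comod$-naturality becomes
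\begin{align*}
\alpha*((\phi\bullet\phi')\bullet\phi'')
  &=(\phi\bullet(\phi'\bullet\phi''))*\alpha, &
c*(\phi\bullet\phi')&=(\phi'\bullet\phi)*c,\\
\mathsf l*(1_I\bullet\phi)&=\phi*\mathsf l, &
\mathsf r*(\phi\bullet1_I)&=\phi*\mathsf r .
\end{align*}
These hold by the naturality and coherence of the same constraints in $\ca W$.
The coherence axioms themselves are equations in the underlying category $\Mod$,
where they already hold.

\emph{Cotensors.} Take $\varepsilon=\nm{\mathrm{ev}}\colon X\to Q([X,N],N)$.
By~\eqref{eq:names}, the function~\eqref{eq:cotensor} is
\[
\Meas(M,Y,[X,N])\to\Meas(M,Y\ot X,N),\qquad\phi\mapsto\mathrm{ev}*\phi,
\]
which is bijective by Lemma~\ref{lem:compose}.

\emph{Tensors.} Take $\nm\eta\colon X\to Q(M,X\triangleright M)$.
By~\eqref{eq:names}, the function~\eqref{eq:tensor} is
$\psi\mapsto\psi*\eta$. Since $(\mathrm{ev}*f)*\eta=\mathrm{ev}*(f\eta)$ for
every morphism $f\colon X\triangleright M\to[Y,N]$, this function is the
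composite
\begin{align*}
\Meas(X\triangleright M,Y,N)&\cong\Mod(X\triangleright M,[Y,N])\\
&\cong\Meas(M,X,[Y,N])\cong\Meas(M,X\ot Y,N)
\end{align*}
of the bijections in Lemma~\ref{lem:compose} and
Proposition~\ref{prop:product}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} P.~Aczel and N.~Mendler, \emph{A final coalgebra theorem}, in:
Category Theory and Computer Science, Lecture Notes in Comput. Sci. 389,
Springer, 1989, 357--365.

\bibitem{AP} J.~Ad\'amek and H.-E.~Porst, \emph{On tree coalgebras and coalgebra
presentations}, Theoret. Comput. Sci. 311 (2004), 257--283.

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally Presentable and
Accessible Categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ.
Press, 1994.

\bibitem{AJ} M.~Anel and A.~Joyal, \emph{Sweedler theory for (co)algebras and
the bar-cobar constructions}, arXiv:1309.6952.

\bibitem{ATV} V.~Aravantinos-Sotiropoulos, T.~Tsantilas and C.~Vasilakopoulou,
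\emph{On categories of monads and comonads in double categories},
arXiv:2606.26755.

\bibitem{AV} V.~Aravantinos-Sotiropoulos and C.~Vasilakopoulou, \emph{Sweedler
theory for double categories}, arXiv:2408.03180.

\bibitem{BK} A.~Banerjee and S.~Kour, \emph{On measurings of algebras over
operads and homology theories}, arXiv:1909.13835.

\bibitem{Barr74} M.~Barr, \emph{Coalgebras over a commutative ring}, J. Algebra
32 (1974), 600--610.

\bibitem{Barr93} M.~Barr, \emph{Terminal coalgebras in well-founded set theory},
Theoret. Comput. Sci. 114 (1993), 299--315.

\bibitem{Batchelor} M.~Batchelor, \emph{Measuring comodules---their
applications}, J. Geom. Phys. 36 (2000), 251--269.

\bibitem{Fox} T.~F.~Fox, \emph{The coalgebra enrichment of algebraic
categories}, Comm. Algebra 9 (1981), 223--234.

\bibitem{HLVcomonoids} M.~Hyland, I.~L\'opez Franco and C.~Vasilakopoulou,
\emph{Hopf measuring comonoids and enrichment}, Proc. London Math. Soc. 115
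(2017), 1118--1148.

\bibitem{HLV} M.~Hyland, I.~L\'opez Franco and C.~Vasilakopoulou,
\emph{Measuring comodules and enrichment}, arXiv:1703.10137. Numbering refers to
the revised version, which includes higher derivations.

\bibitem{JK} G.~Janelidze and G.~M.~Kelly, \emph{A note on actions of a monoidal
category}, Theory Appl. Categ. 9 (2001), 61--91.

\bibitem{Kelly} G.~M.~Kelly, \emph{Basic Concepts of Enriched Category Theory},
London Math. Soc. Lecture Note Ser. 64, Cambridge Univ. Press, 1982.

\bibitem{MacLane} S.~Mac~Lane, \emph{Categories for the Working Mathematician},
2nd ed., Springer, 1998.

\bibitem{MP} M.~Makkai and R.~Par\'e, \emph{Accessible Categories: The
Foundations of Categorical Model Theory}, Contemp. Math. 104, Amer. Math. Soc.,
1989.

\bibitem{Peroux} M.~P\'eroux, \emph{The coalgebraic enrichment of algebras in
higher categories}, arXiv:2006.09408.

\bibitem{Porst} H.-E.~Porst, \emph{On corings and comodules}, Arch. Math. (Brno)
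42 (2006), no.~4.

\bibitem{Positselski} L.~Positselski, \emph{Notes on limits of accessible
categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 65 (2024), no.~4;
arXiv:2310.16773.

\bibitem{Sweedler} M.~E.~Sweedler, \emph{Hopf Algebras}, W.~A.~Benjamin, 1969.

\end{thebibliography}

\end{document}
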